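\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\renewcommand{\tilde}{\widetilde}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\height}{\operatorname{ht}}

\begin{document}
\title[Shelling Over Minimal Cohen-Macaulay Complexes]{Shelling Over Minimal Cohen-Macaulay Complexes by Counting Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao, Doolittle and Lyle showed that every Cohen-Macaulay complex can be built from a minimal one by shelling moves. We deduce this from a single application of the depth lemma. The proof uses no links, simplicial homology, Serre conditions or Alexander duality. Separately, we give a test for removing a facet, and use it to recover their necessary and sufficient conditions for minimality.
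\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the structure theorem for Cohen-Macaulay complexes in \cite{DDL}. A simplicial complex is Cohen-Macaulay, or CM, over a field $k$ when its Stanley-Reisner ring is. It is minimal CM when, in addition, no single facet can be dropped without losing this property. Dao, Doolittle and Lyle proved the following \cite[Theorems 1.1 and 3.2]{DDL}.

\begin{theorem}\label{t1}
Over any field, every CM complex can be obtained from a minimal CM complex by a sequence of shelling moves. $($Theorem \ref{main}$)$
\end{theorem}

The earlier proofs known to us first translate Cohen-Macaulayness into another language. The combinatorial proof of \cite[Lemma 3.1]{DDL} takes from Reisner's criterion that links of positive dimension are connected, and then finds a disconnected link whenever a move fails to be a shelling move. The algebraic proof given there uses Alexander duality, a theorem of Yanagawa on linear syzygies, and a long exact sequence of Tor. For CM complexes an equivalent lemma had been proved by Nam and Varbaro \cite[Lemma 2.1]{NV}, starting from the strong connectivity of all links. The later papers \cite{Lu,WW} rely on the lemma of \cite{DDL}.

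The two link arguments are short, but most of their work lies in the connectivity they quote. Reisner's criterion rests on a computation of the local cohomology of the ring. One could substitute Hartshorne's connectedness theorem \cite{Ha62}, but three steps would remain: localizing to a link, the depth computation behind that theorem, and the argument inside the link.

We avoid the translation altogether. All three arguments treat an arbitrary facet, whereas Theorem \ref{t1} only concerns facets whose removal leaves a CM complex. For such a facet, the first two terms of the Mayer-Vietoris sequence of Stanley-Reisner rings have maximal depth. The resulting bound on the third term gives the shelling condition at once. Our only inputs are two general inequalities from Section 1.2 of \cite{BH98}.

The tool itself is classical. It is the usual way to show that a union is CM, as in the proof that shellable complexes are CM, in \cite[Section 3]{NV}, and in \cite[Proposition 4.3]{DDL}. Reading it in the other direction, from the union to the intersection, goes back at least to Hochster and Eagon \cite{HE71}; see also \cite[Exercise 18.13]{Ei95}. Our contribution is the observation that Theorem \ref{t1} needs nothing more.

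Section \ref{sec2} fixes notation and states the two inequalities, and Section \ref{sec3} contains the whole proof of Theorem \ref{t1}. Section \ref{sec4} is an independent supplement, in which we recover the lemma of \cite{DDL} for arbitrary facets and the four statements of \cite[Theorem 1.2]{DDL}.

\section{Background and Notation}\label{sec2}

Let $k$ be a field and $S=k[x_1,\dots,x_n]$. A complex $\Gamma$ is a family of subsets of $[n]$ closed under taking subsets. For $\sigma\subseteq[n]$, put $x_\sigma=\prod_{i\in\sigma}x_i$ and $P_\sigma=(x_i : i\notin\sigma)$. The Stanley-Reisner ring is $k[\Gamma]=S/I_\Gamma$, where
\[
I_\Gamma=(x_\sigma : \sigma\notin\Gamma)=\bigcap_{G\text{ a facet of }\Gamma}P_G .
\]
Depth is taken at the ideal $(x_1,\dots,x_n)$.

Throughout, $\Delta$ has dimension $d-1$, and it is CM if $\depth k[\Delta]=d$. For a facet $F$, the complex generated by the other facets is $\Delta_F$, and the complex of all subsets of $F$ is $\langle F\rangle$. Note that $k[\langle F\rangle]$ is a polynomial ring in $|F|$ variables.

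\begin{defn}[\cite{DDL}]
A CM complex $\Delta$ is \textbf{minimal CM} if there is no facet $F$ for which $\Delta_F$ is CM. The passage from $\Delta_F$ to $\Delta$ is a \textbf{shelling move} if every facet of $\langle F\rangle\cap\Delta_F$ has $|F|-1$ vertices. A complex reached from $\Gamma$ by zero or more shelling moves is \textbf{shelled over} $\Gamma$.
\end{defn}

We count the complex $\varnothing$ with no faces as CM. The passage from $\varnothing$ to a simplex is vacuously a shelling move. If one prefers to exclude $\varnothing$ and call a simplex minimal, as in \cite{WW}, the induction below just stops one step earlier.

\begin{prop}[{\cite[Propositions 1.2.9 and 1.2.13]{BH98}}]\label{facts}
Let $L,M,N$ be nonzero finitely generated graded $S$-modules.
\begin{enumerate}
\item[$(1)$] If $0\to L\to M\to N\to 0$ is exact, then
\[\depth N\ge\min\{\depth L-1,\ \depth M\}.\]
\item[$(2)$] If $P$ is an associated prime of $M$, then $\dim S/P\ge\depth M$.
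\end{enumerate}
\end{prop}

For $M=k[\Gamma]$ and $P=P_G$, part (2) reads
\begin{equation}\label{bound}
|G|\ge\depth k[\Gamma]\qquad\text{for every facet $G$ of $\Gamma$.}
\end{equation}

\section{Main Result}\label{sec3}

\begin{lemma}\label{step}
If $\Delta$ and $\Delta_F$ are both CM, then $\Delta_F$ to $\Delta$ is a shelling move.
\end{lemma}

\begin{proof}
We may assume $F$ is not the only facet. By \eqref{bound}, all facets of $\Delta$ have $d$ vertices, so the CM rings $k[\Delta]$, $k[\langle F\rangle]$ and $k[\Delta_F]$ all have depth $d$. Since $I_\Delta=I_{\langle F\rangle}\cap I_{\Delta_F}$ and $I_{\langle F\rangle\cap\Delta_F}=I_{\langle F\rangle}+I_{\Delta_F}$, there is an exact sequence
\[
0\to k[\Delta]\to k[\langle F\rangle]\oplus k[\Delta_F]\to k[\langle F\rangle\cap\Delta_F]\to 0 .
\]
Its last term has depth at least $d-1$ by Proposition \ref{facts} (1). By \eqref{bound}, each facet of $\langle F\rangle\cap\Delta_F$ has at least $d-1$ vertices. Being a proper subset of $F$, it has exactly $d-1$.
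\end{proof}

\begin{theorem}\label{main}
Every CM complex $\Delta$ is shelled over some minimal CM complex $\Gamma$.
\end{theorem}

\begin{proof}
Remove facets one at a time, keeping the complex CM, until this is no longer possible. The complex $\Gamma$ that remains is minimal CM. By Lemma \ref{step}, putting the facets back in reverse order is a sequence of shelling moves.
\end{proof}

\section{Removing an Arbitrary Facet}\label{sec4}

Nothing in this section is needed for Theorem \ref{t1}. We begin with \cite[Lemma 3.1]{DDL}, which assumes nothing about $\Delta_F$. It too can be proved without links. The idea comes from the familiar hyperplane section showing that two planes meeting in a point are not CM.

A ring $A$ satisfies $(S_2)$ if $\depth A_Q\ge\min\{2,\height Q\}$ for every prime $Q$; in particular CM rings do. For $A=k[\Delta]$ this agrees with the condition on links used in \cite{DDL}; see \cite{MT09}.

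\begin{prop}\label{anyfacet}
If $A=k[\Delta]$ satisfies $(S_2)$, then $\Delta_F$ to $\Delta$ is a shelling move for every facet $F$.
\end{prop}

\begin{proof}
Let $\sigma$ be a facet of $\langle F\rangle\cap\Delta_F$, so that $\sigma=F\cap G$ for some facet $G\ne F$. Set
\[
a=\sum_{i\notin\sigma}x_i,\qquad u=x_\sigma\sum_{i\in F\setminus\sigma}x_i .
\]
No facet of $\Delta$ lies in $\sigma$, so $a$ is a nonzerodivisor on $A$. By maximality of $\sigma$, we have $x_\sigma x_ix_j=0$ for $i\in F\setminus\sigma$ and $j\notin F$. For such $i,j$ this gives $x_iu=x_ix_\sigma a$ and $x_ju=0$. Hence $P_\sigma u\subseteq aA$.

However, $u\notin aA$. Indeed, if $u=ac$, then $c$ maps to $x_\sigma$ in the domain $k[\langle F\rangle]$ and to $0$ in the domain $k[\langle G\rangle]$, and these have different images in $k[\langle\sigma\rangle]$.

Therefore $P_\sigma A$ lies in an associated prime $Q$ of $A/aA$. Now $\depth A_Q=1$, so $(S_2)$ gives $1\ge\height Q\ge\height P_\sigma A\ge|F|-|\sigma|>0$.
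\end{proof}

The remaining statements are about homology, so from here on we use Reisner's criterion \cite[Corollary 5.3.9]{BH98}: a complex $\Gamma$ is CM if and only if $\tilde H_i(\lk_\Gamma(\tau))=0$ for all $\tau\in\Gamma$ and $i<\dim\lk_\Gamma(\tau)$. Chains are augmented and have coefficients in $k$. A \textbf{boundary ridge} of $\Delta$ is a face with $d-1$ vertices that lies in only one facet. The next result combines and sharpens the CM cases of \cite[Theorems 3.4 and 3.6]{DDL}, and the face $\rho$ is taken from the proof of the latter.

\begin{theorem}\label{test}
Let $F$ be a facet of a CM complex $\Delta$, and let
\[\rho=\{v\in F : F\setminus\{v\}\text{ is a boundary ridge}\}.\]
Then $\Delta_F$ is CM if and only if $F\setminus\rho$ has nonzero coefficient in some top-dimensional cycle of $\lk_\Delta(\rho)$.
\end{theorem}

\begin{proof}
If $F$ is the only facet, then $\rho=F$ and both conditions hold. Otherwise, by Proposition \ref{anyfacet}, $\langle F\rangle\cap\Delta_F$ is generated by the ridges $F\setminus\{v\}$ with $v\in F\setminus\rho$. Thus $\rho\ne F$, $\rho\in\Delta_F$, and the faces of $\Delta$ outside $\Delta_F$ are the sets between $F\setminus\rho$ and $F$.

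For $\tau\in\Delta_F$, let $L=\lk_\Delta(\tau)$ and $L'=\lk_{\Delta_F}(\tau)$, both of dimension $t=d-|\tau|-1$. If $\tau\not\subseteq F$, then $L=L'$. If $\tau\subseteq F$, the faces of $L$ outside $L'$ are the sets between $F\setminus(\rho\cup\tau)$ and $F\setminus\tau$. The chain complex of the pair $(L,L')$ is then a shift of the augmented chain complex of $\langle\rho\setminus\tau\rangle$. It is exact unless $\rho\subseteq\tau$, in which case it is one copy of $k$ in degree $t$, spanned by $F\setminus\tau$.

Since $\tilde H_i(L)=0$ for $i<t$, the long exact sequence of the pair leaves only one possible obstruction to Reisner's criterion for $\Delta_F$. For $\rho\subseteq\tau\subseteq F$, the group $\tilde H_{t-1}(L')$ is the cokernel of the map $\tilde H_t(L)\to k$ that reads off the coefficient of $F\setminus\tau$. So $\Delta_F$ is CM exactly when all these maps are nonzero.

It suffices to check $\tau=\rho$. Indeed, order the vertices so that those of $\tau\setminus\rho$ come first. Given a cycle of $\lk_\Delta(\rho)$ involving $F\setminus\rho$, keep the terms containing $\tau\setminus\rho$ and delete these vertices from them. The result is a cycle of $L$ involving $F\setminus\tau$.
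\end{proof}

A complex is \textbf{$\ell$-fold acyclic} if all faces with fewer than $\ell$ vertices have acyclic links. A facet $F$ of a triangulated $(d-1)$-ball $B$ is \textbf{free} if $\langle F\rangle\cap\partial B$ is a $(d-2)$-ball, and a ball without free facets is \textbf{strongly non-shellable} \cite{Zi98}.

\begin{cor}[{\cite[Theorem 1.2]{DDL}}]
\
\begin{enumerate}
\item[$(1)$] Every minimal CM complex is acyclic.
\item[$(2)$] An $\ell$-fold acyclic CM complex in which each facet has fewer than $\ell$ boundary ridges is minimal CM.
\item[$(3)$] A ball $B$ with more than one facet is minimal CM exactly when it is strongly non-shellable.
\item[$(4)$] The join of a minimal CM complex $\Delta$ with a CM complex $\Gamma$ is minimal CM.
\end{enumerate}
\end{cor}

\begin{proof}
(1) A CM complex that is not acyclic has a nonzero top-dimensional cycle. A facet occurring in it has $\rho=\varnothing$, so it can be removed by Theorem \ref{test}.

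(2) For every facet we have $|\rho|<\ell$, so the link of $\rho$ has no nonzero top-dimensional cycle. Apply Theorem \ref{test}.

(3) Faces of $\partial B$ have acyclic links in $B$. For any other face, the fundamental class of $(B,\partial B)$ induces a cycle involving every facet of the link. Hence $B_F$ is CM if and only if $\rho\notin\partial B$. The boundary ridges in $F$ generate the subcomplex $D=\{\eta\subseteq F:\rho\not\subseteq\eta\}$ of $\langle F\rangle\cap\partial B$. If $\rho\notin\partial B$, then $\langle F\rangle\cap\partial B=D=\partial\langle\rho\rangle\star\langle F\setminus\rho\rangle$, which is a $(d-2)$-ball because $\varnothing\ne\rho\ne F$. Conversely, if $F$ is free, then $\langle F\rangle\cap\partial B$ is generated by boundary ridges, so it equals $D$ and $\rho\notin\partial B$. Thus $B_F$ is CM if and only if $F$ is free.

(4) The ring $k[\Delta\star\Gamma]=k[\Delta]\otimes_kk[\Gamma]$ is CM. For facets $F$ of $\Delta$ and $G$ of $\Gamma$, the link of $G$ in $(\Delta\star\Gamma)_{F\cup G}$ is $\Delta_F$, which is not CM. By Reisner's criterion, neither is $(\Delta\star\Gamma)_{F\cup G}$.
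\end{proof}

\end{document}
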